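\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Log-concavity and unimodality in the Bruhat order]{Failure of Log-Concavity and Unimodality for Principal Order Ideals in the Bruhat Order}
\author{Claude}
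\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rank numbers of the Bruhat order ideal below a boolean element are binomial coefficients. Brenti conjectured that the rank numbers of every Bruhat interval in a Weyl group are at least log-concave. In this paper the conjecture is disproved, already for principal order ideals in the symmetric group. For every large $n$ there is a Schubert variety in the variety of complete flags in $\C^n$ whose Betti numbers fall below their log-concave hull by a factor exponential in $n$, throughout a positive proportion of the degrees. For general Coxeter systems even unimodality fails: the ideal below a product of two boolean elements can have any prescribed number of peaks, or more. These examples depend only on the unlabeled Coxeter graph, and so they occur in simply laced Kac--Moody flag varieties.
\end{abstract}

\maketitle

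\section{Introduction}

An element of a Coxeter group is \emph{boolean} if its principal order ideal in the Bruhat order is a boolean algebra. Ragnarsson and Tenner \cite{rt} showed that these elements index the cells of a complex that depends only on the unlabeled Coxeter graph and is homotopy equivalent to a wedge of spheres. They count the spheres with the rank generating function of the boolean elements, and several of their closing questions concern the possible behavior of that function. Below a single boolean element there is nothing to ask, since the rank numbers are binomial coefficients. This paper is about how much of that regularity survives below an arbitrary element $w$.

Let $b_j(w)$ be the number of elements of length $j$ below $w$. In a Weyl group, finite or Kac--Moody, these are the even Betti numbers of a Schubert variety in the full flag variety. A theorem of Bj\"orner and Ekedahl \cite{be} implies that they increase up to the middle rank. For finite Weyl groups, Brenti \cite{brenti} conjectured much more, namely that the rank numbers of every Bruhat interval are log-concave.

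We show that this is false in the symmetric group $\Sn_n$ for all large $n$, and by a wide margin. For a suitable permutation $w$ and a suitable $q>1$, the sequence $b_j(w)q^j$ has a valley whose width is of order $n^2$ and whose depth is exponential in $n$. We also show that, outside the finite groups, the sequence $b_j(w)$ itself can have arbitrarily many peaks. This happens one step away from the boolean case, for a product of two boolean elements.

Both results come from writing the rank generating function as a sum over double cosets, and arranging for well separated families of cosets to carry comparable weight.

\begin{example}\label{ex:4231}
Let $w=4231=(s_1s_3)\,s_2\,(s_1s_3)\in\Sn_4$. The ideal below $w$ is the union of two double cosets of $\langle s_1,s_3\rangle$, those of the identity and of $s_2$. Accordingly,
\[
\sum_j b_j(w)q^j=(1+q)^2+q(1+q)^4=1+3q+5q^2+6q^3+4q^4+q^5 .
\]
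The two cosets can be labeled by the tables $\left(\begin{smallmatrix}2&0\\0&2\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, or by the subsets of $\{s_2\}$. Our first theorem uses larger tables, and our second uses subsets of a larger set.
\end{example}

Section~\ref{section:motivation} fixes the terminology and reviews earlier work, and Section~\ref{section:main} states the two theorems. Section~\ref{section:tables} reduces the first of them to a maximization problem in finitely many variables. That problem is treated in Section~\ref{section:proof}, and some consequences are drawn in Section~\ref{section:corollaries}. The second theorem is proved in Section~\ref{section:products}, which can be read independently. Section~\ref{section:questions} lists what remains open.

\section{Motivation and definitions}\label{section:motivation}

All Coxeter systems $(W,S)$ have finite rank, and $\ell$ denotes length. We follow \cite{bb} for the basic theory. In the \emph{Bruhat order}, $z\le w$ if and only if $z$ is the product of a subword of a fixed reduced expression for $w$. The \emph{unlabeled Coxeter graph} has vertex set $S$, with two generators adjacent when they do not commute. An element is boolean exactly when it is a product of distinct generators \cite{tenner,rt}. The complex formed by these elements, and its analogue for involutions, are studied further in \cite{rt-homology,hu}.

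\begin{defn}
The \emph{rank generating function} of $w\in W$ is
\[
P_w(q)=\sum_{z\le w}q^{\ell(z)}=\sum_{j=0}^{\ell(w)}b_j(w)\,q^j ,
\]
and $b_0(w),\ldots,b_{\ell(w)}(w)$ is the \emph{rank sequence} of $w$. All of its terms are positive. We index by length, so that the identity has rank $0$ and not rank $-1$ as in \cite{rt}.
\end{defn}

\begin{defn}
A finite sequence $(b_j)$ of positive numbers is \emph{log-concave} if $b_j^2\ge b_{j-1}b_{j+1}$ for all interior $j$. It is \emph{unimodal} if $b_j\ge\min(b_{j_1},b_{j_2})$ whenever $j_1<j<j_2$.
\end{defn}

\begin{rem}\label{rem:tilt}
If $(b_j)$ is log-concave, then so is $(b_jq^j)$ for each $q>0$. In particular, all of these sequences are unimodal.
\end{rem}

If $w$ is boolean, then $P_w(q)=(1+q)^{\ell(w)}$. If $w\in\Sn_n$ indexes a smooth Schubert variety, then $P_w(q)$ is a product of polynomials $1+q+\cdots+q^m$ \cite{gasharov}. In both cases the rank sequence is log-concave. For any $w$ in a crystallographic Coxeter group, Bj\"orner and Ekedahl \cite{be} proved that $b_i(w)\le b_j(w)$ whenever $i\le j\le\ell(w)-i$. The following conjecture would control the rest of the sequence.

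\begin{conj}[Brenti {\cite[Conjecture 2.11]{brenti}}]\label{conj:brenti}
Every interval in the Bruhat order of a finite Weyl group has a log-concave rank sequence.
\end{conj}

The conjecture is supported in \cite{brenti} by computations in small rank. It is also noted there that the statement fails for an interval in the noncrystallographic group $H_3$. Burrull, Gui, and Hu \cite{bgh} proved an asymptotic form of log-concavity for dominant lower intervals in affine Weyl groups. In the other direction, Stanton \cite{stanton} found order ideals in Young's lattice that are not unimodal. Those are ideals in a parabolic quotient, and they say nothing about $P_w$, because passing from the quotient to the group multiplies the generating function by $q$-factorials, which smooth it out. We know of no earlier counterexample to Conjecture~\ref{conj:brenti}, and of no earlier element of any Coxeter group whose rank sequence is not unimodal.

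Our methods come from statistical mechanics. Weighting a permutation $z$ by $q^{\ell(z)}$ gives the Mallows measure, and the scaling $q=e^{\beta/n}$ that we use is due to Starr \cite{starr}. Starr and Walters \cite{sw} used $2\times2$ tables to show that this model has a unique phase. Borga, Das, Mukherjee, and Winkler \cite{bdmw} found phase transitions when the underlying uniform measure is replaced by certain others. What is needed here is a transition that is produced by conditioning on a Bruhat ideal, and across which the length jumps. The construction in Section~\ref{section:products} borrows two ideas about independent sets in graphs: the use of joins to create peaks \cite{amse}, and the coexistence of two phases on a random bipartite graph \cite{dfj}.

\section{Main results}\label{section:main}

\begin{thm}\label{thm:typeA}
There are positive constants $\beta$, $\delta$, and $d$ with the following property. For every sufficiently large $n$, there exist a permutation $w\in\Sn_n$ with at most $d$ ascents and ranks $j_1<j_2$ such that, for $q=e^{\beta/n}$,
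\[
b_j(w)\,q^{j}\ \le\ e^{-\delta n}\,\min\big(b_{j_1}(w)\,q^{j_1},\ b_{j_2}(w)\,q^{j_2}\big)
\]
for at least $\delta n^2$ consecutive ranks $j$ between $j_1$ and $j_2$.
\end{thm}

Remark~\ref{rem:tilt} now gives the following.

\begin{cor}\label{cor:brenti}
Conjecture~\ref{conj:brenti} is false. For all large $n$, it fails for a principal order ideal in $\Sn_n$.
\end{cor}

The proof uses compactness, and it does not supply a value of $n$. When infinite Coxeter groups are allowed, the factor $q^j$ can be dispensed with.

\begin{thm}\label{thm:peaks}
For every $k\ge2$ and $\e>0$ there is a finite bipartite graph $G$ with the following property. In every Coxeter system with unlabeled Coxeter graph $G$, there exist a product $w$ of two boolean elements and ranks
\[
i_1<j_1<i_2<j_2<\cdots<j_{k-1}<i_k
\]
such that $b_{j_s}(w)<\e\, b_{i_t}(w)$ for all $s$ and $t$. In particular, the rank sequence of $w$ has at least $k$ peaks when $\e\le 1$.
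\end{thm}

The labels in Theorem~\ref{thm:peaks} are arbitrary, so the group may be taken right-angled or simply laced. In the second case the numbers $b_j(w)$ are the even Betti numbers of a Schubert variety in the full flag variety of a symmetric Kac--Moody group (see \cite{kumar}).

\section{Tables and free energy}\label{section:tables}

\begin{defn}
A \emph{table} is a rectangular array $M=(m_{ij})$ of nonnegative real numbers. Its row sums are denoted $r_i$ and its column sums $c_j$. It is \emph{positive} if all entries are positive, and \emph{normalized} if they sum to $1$. The positions $(i,j)$ are \emph{cells}. A \emph{corner} is a point where four cells meet. The corner $(i,j)$ is surrounded by the cells
\[
\NW=(i,j),\qquad \NE=(i,j+1),\qquad \SW=(i+1,j),\qquad \SE=(i+1,j+1).
\]
\end{defn}

Let $u=(u_{ij})$ be a real vector indexed by the corners, extended by zero to all other pairs $(i,j)$. Write $|u|$ for its $\ell^1$-norm, and define an array $Du$ on the cells by
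\[
(Du)_{ij}=u_{i-1,j}+u_{i,j-1}-u_{i-1,j-1}-u_{ij}.
\]
Thus raising one coordinate of $u$ adds mass to the $\NE$ and $\SW$ cells of that corner, and removes it from the $\NW$ and $\SE$ cells. The map $D$ is a bijection onto the arrays whose row and column sums vanish, and its inverse is given by
\begin{equation}\label{eqn:inverse}
u_{ij}=\sum_{a\le i,\ b>j}(Du)_{ab}.
\end{equation}

\begin{defn}
For tables $M$ and $T$, write $M\le T$ if $M=T+Du$ for some $u\le0$.
\end{defn}

Let $T$ be a positive integer table whose entries sum to $n$. Divide the positions $1,\ldots,n$ into consecutive \emph{row blocks} of sizes $r_1,r_2,\ldots$, and divide the values $1,\ldots,n$ into consecutive \emph{column blocks} of sizes $c_1,c_2,\ldots$. For $z\in\Sn_n$, let $M(z)$ be the table whose $(i,j)$ entry counts the positions in row block $i$ that $z$ sends into column block $j$. Let $w_T$ be a longest permutation with $M(w_T)=T$. Then $w_T$ decreases on each row block and $w_T^{-1}$ decreases on each column block, since otherwise an adjacent transposition would lengthen it without changing its table.

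The next two lemmas are standard facts about double cosets, and we include their short proofs.

\begin{lem}\label{lem:ideal}
A permutation $z$ satisfies $z\le w_T$ if and only if $M(z)\le T$.
\end{lem}

\begin{proof}
Put $z[x,y]=\#\{a\le x: z(a)>y\}$. By \cite[Theorem 2.1.5]{bb}, we have $z\le w_T$ if and only if $z[x,y]\le w_T[x,y]$ for all $0\le x,y\le n$. By \eqref{eqn:inverse}, the relation $M(z)\le T$ says that this inequality holds whenever $x$ and $y$ are both block boundaries. If $y$ lies between consecutive column boundaries $y_0<y_1$, then
\[
z[x,y]\le\min\big(z[x,y_0],\ z[x,y_1]+y_1-y\big).
\]
If $x$ lies between consecutive row boundaries $x_0<x_1$, then
\[
z[x,y]\le\min\big(z[x_0,y]+x-x_0,\ z[x_1,y]\big).
\]
Both are equalities for $z=w_T$, by its monotonicity on blocks. The first extends the inequality to all $y$, and the second then extends it to all $x$.
\end{proof}

Write $[m]!=\prod_{a=1}^m(q^a-1)/(q-1)$ and $\inv(M)=\sum_{i<i',\,j>j'}m_{ij}m_{i'j'}$.

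\begin{lem}\label{lem:coset}
For an integer table $M$ with the same row and column sums as $T$,
\[
Z_M(q):=\sum_{M(z)=M}q^{\ell(z)}=q^{\inv(M)}\,\frac{\prod_i[r_i]!\ \prod_j[c_j]!}{\prod_{i,j}[m_{ij}]!}.
\]
\end{lem}

\begin{proof}
A permutation $z$ with table $M$ is specified by three independent kinds of data. For each row block there is a word, listing the column blocks to which its positions are sent. For each column block there is a word, listing the row blocks from which its values come. For each cell there is a permutation of size $m_{ij}$. Exactly $\inv(M)$ inversions of $z$ involve two different row blocks and two different column blocks. The remaining inversions correspond to the inversions of these words and permutations. Words with given letter multiplicities are enumerated, by inversions, by a $q$-multinomial coefficient \cite[Section 1.7]{ec1}. Multiplying gives the formula.
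\end{proof}

\begin{defn}
For $\beta>0$ let $\psi_\beta(x)=\int_0^x\log\big((e^{\beta s}-1)/\beta\big)\,ds$. The \emph{free energy} and the \emph{mean length} of a table $M$ are
\begin{align*}
F_\beta(M)&=\beta\inv(M)-\sum_{i,j}\psi_\beta(m_{ij})+\sum_i\psi_\beta(r_i)+\sum_j\psi_\beta(c_j),\\
L_\beta(M)&=\partial_\beta F_\beta(M).
\end{align*}
\end{defn}

The function $\psi_\beta(x)$ differs from $x\log x-x$ by a smooth function of $(\beta,x)$. Hence $F_\beta$, $L_\beta$, and $\partial_\beta L_\beta$ are jointly continuous in $\beta$ and $M$, and they are smooth at positive tables. For $q=e^{\beta/n}$ and $m\le n$, comparing a sum with an integral gives $\log[m]!=m\log n+n\psi_\beta(m/n)+O(\log n)$. Therefore
\begin{equation}\label{eqn:asymptotic}
\log Z_M(e^{\beta/n})=n\log n+nF_\beta(M/n)+O(\log n).
\end{equation}
This estimate is uniform over integer tables $M$ of a fixed shape and total $n$, and over $\beta$ in compact subsets of $(0,\infty)$.

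\begin{defn}
Let $T$ be a positive normalized table and let $\beta>0$. A \emph{maximizer} for $(T,\beta)$ is a table at which $F_\beta$ attains its maximum on the compact set $\{M:M\le T\}$. The pair $(T,\beta)$ is \emph{split} if the set of values taken by $L_\beta$ on the maximizers is disconnected.
\end{defn}

\begin{lem}\label{lem:continuity}
Suppose that $T_n\to T$, where $T$ is positive. Any limit of tables $M_n\le T_n$ is at most $T$, and every table $M\le T$ is such a limit. If each $nT_n$ is integral, then each $nM_n$ can be chosen integral. Consequently, a limit of maximizers for $(T_n,\beta_n)$, where $\beta_n\to\beta>0$, is a maximizer for $(T,\beta)$.
\end{lem}

\begin{proof}
The first assertion is clear. Let $M=T+Du$ with $u\le0$, and let $0<\theta<1$. Then $T+\theta Du$ is positive. So $T_n+\frac1nD\lfloor n\theta u\rfloor$ is a table for large $n$, it is at most $T_n$, and it tends to $T+\theta Du$. Now let $\theta$ tend to $1$ slowly enough. The last assertion follows from the continuity of $F$.
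\end{proof}

\begin{prop}\label{prop:reduction}
If a split pair $(T,\beta)$ exists, then Theorem~\ref{thm:typeA} holds.
\end{prop}

\begin{proof}
Let $F^*$ be the maximum of $F_\beta$ below $T$. The values of $L_\beta$ on the maximizers form a disconnected compact set, so there are two such values $L_1<L_2$ with none between them. Put $\eta=(L_2-L_1)/5$. Choose positive integer tables $T_n$ of total $n$ with $T_n/n\to T$. Set $w=w_{T_n}$ and $q=e^{\beta/n}$. The number of ascents of $w$ is less than the number of rows of $T$. By Lemma~\ref{lem:ideal},
\begin{equation}\label{eqn:sum}
P_w(q)=\sum_{M\le T_n}Z_M(q),
\end{equation}
where the sum is over integer tables and has polynomially many terms.

Fix one such $M$, and choose $z$ with $M(z)=M$ at random, with probability proportional to $q^{\ell(z)}$. For small real $t$, the expectation of $e^{t\ell(z)/n}$ is $Z_M(e^{(\beta+t)/n})/Z_M(e^{\beta/n})$. By \eqref{eqn:asymptotic} and Taylor's theorem, this is at most
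\[
\exp\big(ntL_\beta(M/n)+Knt^2+O(\log n)\big),
\]
with $K$ independent of $M$. Apply Markov's inequality with a small $t$ of each sign. We obtain a constant $c>0$, independent of $M$, such that for large $n$
\begin{equation}\label{eqn:concentration}
\Pr\big(\,|\ell(z)/n^2-L_\beta(M/n)|\ge\eta\,\big)\le e^{-cn}.
\end{equation}

Now suppose that $L_1+2\eta\le j/n^2\le L_2-2\eta$. By compactness, every term in \eqref{eqn:sum} has $F_\beta(M/n)\le F^*+o(1)$. Similarly, the terms with $L_1+\eta\le L_\beta(M/n)\le L_2-\eta$ have $F_\beta(M/n)\le F^*-c'$ for some constant $c'>0$. To the other terms we apply \eqref{eqn:concentration}. Together with \eqref{eqn:asymptotic}, this gives a constant $c''>0$ such that
\[
b_j(w)q^j\le n^n\,e^{n(F^*-c'')}
\]
for all these $j$, once $n$ is large.

By Lemma~\ref{lem:continuity}, there are integer tables $M_n\le T_n$ such that $M_n/n$ tends to a maximizer of mean length $L_1$. Then $Z_{M_n}(q)=n^ne^{nF^*+o(n)}$. By \eqref{eqn:concentration}, at least half of this weight lies on lengths less than $(L_1+2\eta)n^2$. So some $j_1<(L_1+2\eta)n^2$ satisfies $b_{j_1}(w)q^{j_1}\ge n^ne^{nF^*-o(n)}$. In the same way, some $j_2>(L_2-2\eta)n^2$ satisfies the same bound. The theorem follows for any $\delta<\min(c'',\eta)$.
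\end{proof}

\section{Proof of Theorem~\ref{thm:typeA}}\label{section:proof}

It remains to find a split pair. We first compute the derivatives of the free energy, and then give two criteria for splitting. Both criteria start from a table at which no downward move increases $F_\beta$ to first order. The key point, Lemma~\ref{lem:periodic}, is that such a table can still be unstable to second order.

For a positive normalized table $T=(m_{ij})$ and $\beta>0$, put
\[
h_{ij}=\frac1{e^{\beta m_{ij}}-1}.
\]
Every array $h$ of positive numbers comes from exactly one pair $(T,\beta)$, namely the one with $\beta m_{ij}=\log(1+1/h_{ij})$ and $\beta=\sum\log(1+1/h_{ij})$. We pass freely between the two descriptions. Set
\[
f(x)=(1+x)\log(1+1/x)\qquad\text{and}\qquad g(x)=x\log(1+1/x).
\]
On $(0,\infty)$ the function $f$ strictly decreases, the function $g$ strictly increases, and both tend to $1$ at infinity.

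\begin{lem}\label{lem:derivatives}
As $u\to0$,
\begin{align*}
F_\beta(T+Du)&=F_\beta(T)+\gamma\cdot u-\tfrac{\beta}{2}Q(u)+o(|u|^2),\\
L_\beta(T+Du)&=L_\beta(T)+\lambda\cdot u+o(|u|).
\end{align*}
Here the coordinates of $\gamma$ and $\lambda$ at a corner are given by
\begin{align}
\gamma&=\log\frac{(1+h_{\NE})(1+h_{\SW})}{h_{\NW}\,h_{\SE}},\label{eqn:gamma}\\
\beta\lambda&=f(h_{\NW})+f(h_{\SE})-g(h_{\NE})-g(h_{\SW}),\label{eqn:lambda}
\end{align}
and $Q$ is the following sum over cells:
\begin{equation}\label{eqn:Q}
Q(u)=\sum_{i,j}\Big(h_{ij}\,(Du)_{ij}^2-(Du)_{ij}\,(u_{i-1,j-1}+u_{ij})\Big).
\end{equation}
Moreover, for fixed $T$ we have $\partial_\beta\gamma=\lambda\ge\frac12(m_{\NW}+m_{\SE})$.
\end{lem}

\begin{proof}
Row and column sums do not depend on $u$. The derivative of $\inv$ with respect to an entry is the total mass strictly northeast or strictly southwest of that entry. Combining these four derivatives around a corner, with signs $+$ at $\NE,\SW$ and $-$ at $\NW,\SE$, leaves $m_{\NE}+m_{\SW}$. Since $\psi_\beta'(m)=-\log(\beta h)$ and $\beta m+\log h=\log(1+h)$, we obtain \eqref{eqn:gamma}.

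In terms of the variable $\beta m$, the derivative of $\log h$ is $-(1+h)$ and the derivative of $\log(1+h)$ is $-h$. Differentiating \eqref{eqn:gamma} in $\beta$ therefore gives \eqref{eqn:lambda}. Differentiating it in the direction $Du$ gives
\[
\beta\big((1+h_{\NW})(Du)_{\NW}+(1+h_{\SE})(Du)_{\SE}-h_{\NE}(Du)_{\NE}-h_{\SW}(Du)_{\SW}\big).
\]
Multiply by the value of $u$ at the corner, sum over corners, and collect the terms of each cell. The result is $-\beta Q(u)$.

Finally, with $x=\beta m$ we have $f(h)=\frac x2+\frac x2\coth\frac x2\ge1+\frac x2$ and $g(h)<1$. This proves the inequality.
\end{proof}

Note that $\gamma$, $\beta\lambda$, and $Q$ depend only on $h$. Let $\mu$ be the least entry of $T$, and let $M=T+Du\le T$. Integrating the inequality of Lemma~\ref{lem:derivatives} along the segment from $M$ to $T$ gives
\begin{equation}\label{eqn:monotone}
L_\beta(T)-L_\beta(M)\ge\tfrac12\mu\,|u|\qquad\text{for all }\beta>0 .
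\end{equation}
In particular, if $T$ is an isolated maximizer for $(T,\beta)$ but is not the only one, then $(T,\beta)$ is split.

\subsection{The case of a better table below $T$}\

\begin{lem}\label{lem:notmax}
Suppose that $\gamma\ge0$ for the pair $(T,\beta_0)$, and that $T$ is not a maximizer for this pair. Then $(T,\beta_1)$ is split for some $\beta_1>\beta_0$.
\end{lem}

\begin{proof}
For every $\beta>\beta_0$, all coordinates of $\gamma$ are strictly positive. Fix $\beta'>\beta_0$. As $M=T+Du$ ranges over the tables strictly below $T$, the ratio $(F_{\beta'}(M)-F_{\beta'}(T))/|u|$ is negative near $T$, and hence it is bounded above. Integrating \eqref{eqn:monotone} in $\beta$ then shows that $T$ is a maximizer for all large $\beta$.

Let $\beta_1$ be the least $\beta\ge\beta_0$ for which $T$ is a maximizer, so that $\beta_1>\beta_0$. Because $\gamma>0$ at $\beta_1$, there is a neighborhood $U$ of $T$ such that $F_\beta(M)<F_\beta(T)$ for all $M\in U$ strictly below $T$ and all $\beta$ near $\beta_1$. For $\beta$ slightly less than $\beta_1$, the maximizers therefore lie outside $U$. Taking a limit produces a maximizer for $(T,\beta_1)$ other than $T$. Since $T$ is an isolated maximizer, the pair is split.
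\end{proof}

\subsection{The case of a saddle}\

\begin{defn}
Suppose that $\gamma\ge0$. A corner is \emph{free} if $\gamma$ vanishes there, and $\Omega$ denotes the set of free corners. For any set $X$ of corners, $\R^X$ is the space of vectors supported on $X$. A free corner $p$ is a \emph{pivot} if $Q$ takes a negative value on $\R^\Omega$ but is positive definite on $\R^{\Omega\setminus p}$.
\end{defn}

For a pivot $p$, the $Q$-orthogonal complement of $\R^{\Omega\setminus p}$ in $\R^\Omega$ is a line on which $Q$ is negative. Let $v^p$ be the vector on this line with $Q(v^p)=-1$ and $v^p_p>0$. Then
\begin{equation}\label{eqn:pivot}
Q(u)\ge-(u_p/v^p_p)^2\qquad\text{for }u\in\R^\Omega,
\end{equation}
with equality only for multiples of $v^p$.

Suppose that $p'$ is a second pivot and that $v^p_{p'}<0$. The set of $u\in\R^\Omega$ with $Q(u)\le0$ and $u_p>0$ is a convex cone containing $v^p$. The coordinate $u_{p'}$ does not vanish on this cone, so it is negative throughout. Hence
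\begin{equation}\label{eqn:signs}
u_p\,u_{p'}<0\qquad\text{for all nonzero }u\in\R^\Omega\text{ with }Q(u)\le0 .
\end{equation}
In particular, $v^{p'}_p<0$.

\begin{lem}\label{lem:saddle}
Suppose that $\gamma\ge0$ for the pair $(T,\beta)$, and that $p$ and $p'$ are pivots with
\[
v^p_{p'}<0\qquad\text{and}\qquad\lambda\cdot v^p\ne\lambda\cdot v^{p'} .
\]
Then a split pair exists.
\end{lem}

\begin{proof}
Write $v=v^p$ and $v'=v^{p'}$. For $s\in[\frac13,\frac23]$, let $a(s)\in\R^\Omega$ be the coordinatewise maximum of $0$, $sv$, and $(1-s)v'$. Then $a(s)_p=sv_p$ and $a(s)_{p'}=(1-s)v'_{p'}$. Consider maximizing $-Q(u)$ over all $u\in\R^\Omega$ with $u\le a(s)$. By \eqref{eqn:pivot} and \eqref{eqn:signs}, the maximum is $\max(s^2,(1-s)^2)$. It is attained only at $sv$ if $s>\frac12$, only at $(1-s)v'$ if $s<\frac12$, and exactly at these two points if $s=\frac12$. We will show that the true problem behaves in the same way.

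\emph{Step 1: an estimate.} Suppose that $u_n\to0$, that $u_n\le\e_na(s_n)$ with $\e_n\ge0$, and that $F_\beta(T+Du_n)\ge F_\beta(T)$. Outside $\Omega$ we have $u_n\le0$ and $\gamma>0$, so $\gamma\cdot u_n\le0$. Lemma~\ref{lem:derivatives} then shows that the coordinates of $u_n$ outside $\Omega$ are $O(|u_n|^2)$, and that $Q(u_n)\le o(|u_n|^2)$. We claim that $|u_n|=O(\e_n)$. Otherwise, a subsequence of $u_n/|u_n|$ would converge to a nonzero $y\in\R^\Omega$ with $y\le0$ and $Q(y)\le0$, contradicting \eqref{eqn:signs}.

Taking $\e_n=0$ shows that $T$ is a strict local maximum among the tables below $T$. If $T$ is not a maximizer for $(T,\beta)$, then Lemma~\ref{lem:notmax} applies. If it is one of several maximizers, then $(T,\beta)$ is split. So we may assume that $T$ is the only maximizer.

\emph{Step 2: rescaled maximizers.} For small $\e>0$, the table $T_{\e,s}=T+\e Da(s)$ is positive and normalized, and $T\le T_{\e,s}$. Let $\e_n\to0$ and $s_n\to s$, and let $T+Du_n$ be a maximizer for $(T_{\e_n,s_n},\beta)$. By Lemma~\ref{lem:continuity} we have $u_n\to0$. By Step 1, the sequence $u_n/\e_n$ is bounded, and each of its limit points $u$ lies in $\R^\Omega$ and satisfies $u\le a(s)$. Compare $u_n$ with the competitors $\e_ns_nv$ and $\e_n(1-s_n)v'$, using Lemma~\ref{lem:derivatives} and $\gamma\cdot u_n\le0$. This gives $-Q(u)\ge\max(s^2,(1-s)^2)$. Thus $u$ is one of the solutions of the quadratic problem above.

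\emph{Step 3: a jump.} Recall that $v_p>0>v'_p$. By Step 2, the following statements hold for all small $\e$. No maximizer $T+Du$ for any of the pairs $(T_{\e,s},\beta)$ has $u_p=0$. All maximizers have $u_p<0$ when $s=\frac13$, and all have $u_p>0$ when $s=\frac23$. By Lemma~\ref{lem:continuity}, the values of $s$ admitting a maximizer with $u_p\ge0$ form a closed set, and so do those admitting one with $u_p\le0$. These two nonempty sets cover an interval, so they share a point $s_\e$.

The pair $(T_{\e,s_\e},\beta)$ has maximizers of both signs. By Step 2, it follows that $s_\e\to\frac12$, and that each of its maximizers has $u=\frac\e2v+o(\e)$ or $u=\frac\e2v'+o(\e)$. Their mean lengths are therefore
\[
L_\beta(T)+\tfrac\e2\,\lambda\cdot v+o(\e)\qquad\text{or}\qquad L_\beta(T)+\tfrac\e2\,\lambda\cdot v'+o(\e),
\]
and both kinds occur. So the pair is split for small $\e$.
\end{proof}

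\subsection{A periodic saddle}\

\begin{lem}\label{lem:periodic}
There is a positive array $h$ such that $\gamma\ge0$, the set $\Omega$ is nonempty, every free corner is a pivot, and every free corner $(i,j)$ has $j\ge2$.
\end{lem}

\begin{proof}
For $t\ge1$, consider the $N\times N$ array
\[
h^{(t)}_{ij}=\begin{cases}(1+t)^2/t&\text{if }i+j\equiv0\pmod3,\\ t&\text{otherwise.}\end{cases}
\]
By \eqref{eqn:gamma}, we have $\gamma>0$ at the corners with $i+j\equiv2\pmod3$, and $\gamma=0$ at all other corners. Let $X$ be the set of those other corners that have $j\ge2$. We claim that, for $t=1$ and large $N$, the form $Q$ takes a negative value on $\R^X$.

Let $\omega=\exp(2\pi\sqrt{-1}/3)$ and $\zeta=\exp(2\theta\sqrt{-1})$, where $\theta=1/10$. For all integers $i$ and $j$, set
\[
U_{ij}=\omega^i\zeta^j-\omega^{2-j}\zeta^j .
\]
This vanishes when $i+j\equiv2\pmod3$. Its second term is independent of $i$, and so it is annihilated by $D$. Therefore
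\[
(DU)_{ij}=-\omega^{i-1}\zeta^{j-1}(1-\omega)(1-\zeta).
\]
The contributions of the cell $(i,j)$ to \eqref{eqn:Q} for the real and imaginary parts of $U$ add up to
\[
h_{ij}\,|(DU)_{ij}|^2-\operatorname{Re}\Big((DU)_{ij}\,\overline{(U_{i-1,j-1}+U_{ij})}\Big).
\]
Average this over three consecutive values of $i$. The entries $4,1,1$ of $h^{(1)}$ average to $2$. The second term of $U$ drops out, because $1+\omega+\omega^2=0$. So the average is
\begin{align*}
&2\,|1-\omega|^2|1-\zeta|^2+\operatorname{Re}\big((1-\omega)(1-\zeta)(1+\bar\omega\bar\zeta)\big)\\
&\qquad=24\sin^2\theta-8\sin\tfrac\pi3\,\sin\theta\,\cos\big(\tfrac\pi3+\theta\big)\\
&\qquad=30\sin^2\theta-2\sqrt3\,\sin\theta\cos\theta .
\end{align*}
This is a negative constant $-c$, since $\tan\theta<0.11<\sqrt3/15$. Let $u$ agree with $U$ on $X$ and vanish elsewhere. The function $U$ is bounded, and the truncation affects only $O(N)$ cells. Hence
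\[
Q(\operatorname{Re}u)+Q(\operatorname{Im}u)=-cN^2+O(N),
\]
and the claim follows. Fix such an $N$.

Choose a minimal subset $X_0\subseteq X$ such that $Q$ takes a negative value on $\R^{X_0}$. Then $Q$ is positive semidefinite on $\R^Y$ for each proper subset $Y$ of $X_0$. Now increase $t$ slightly. Every entry of $h^{(t)}$ increases, and $D$ is injective, so $Q$ increases by a small positive definite form. It is then positive definite on each such $\R^Y$, and it still takes a negative value on $\R^{X_0}$. These conditions are open.

Finally, equation~\eqref{eqn:gamma} can be solved for $h_{\NW}$, and the solution is always positive. Keep the last row and the last column of $h^{(t)}$, and solve for the other entries from the southeast. In this way any prescribed vector $\gamma$ is realized by a positive array, which depends continuously on $\gamma$. Prescribe $\gamma$ by adding a small positive number at each corner outside $X_0$. The resulting array has $\Omega=X_0$ and has all the required properties.
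\end{proof}

\subsection{Completing the proof}\

The last hypothesis of Lemma~\ref{lem:saddle} could fail by coincidence. We avoid this by attaching one more free corner, at which $\lambda$ can be varied while $Q$ stays fixed.

\begin{proof}[Proof of Theorem~\ref{thm:typeA}]
By Proposition~\ref{prop:reduction}, it suffices to find a split pair. Take $h$ as in Lemma~\ref{lem:periodic}. Among the topmost free corners, let $p$ be the leftmost. After deleting rows of $h$ that touch no free corner, we may assume that $p=(1,j)$, where $j\ge2$.

If $v^p\ge0$, then for small $\e>0$ the table $T-\e Dv^p$ lies below $T$ and has larger free energy. In this case Lemma~\ref{lem:notmax} gives a split pair. So we may assume that $v^p_{p'}<0$ for some $p'\in\Omega$.

Put $x=h_{1,j}$. The cell $(1,j-1)$ touches no free corner. Hence its entry may be replaced by any $y$ in a small open interval without changing $\Omega$, the inequality $\gamma\ge0$, or the restrictions of $Q$ and $\beta\lambda$ to $\Omega$. Now add a row $0$ on top of the array, with
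\[
h_{0,j}=z>0\qquad\text{and}\qquad h_{0,j-1}=(1+y)(1+z)/x .
\]
Then $\gamma$ vanishes at the new corner $o=(0,j-1)$. Choose the remaining entries of row $0$ one at a time, small enough as we move left and large enough as we move right, so that $\gamma>0$ at every other new corner. The set of free corners is now $\Omega\cup\{o\}$.

Let $e_o$ be the unit vector at $o$. The only cell that touches both $o$ and $\Omega$ is $(1,j)$, and it touches $\Omega$ only at $p$. So \eqref{eqn:Q} gives, for $u\in\R^\Omega$ and real $t$,
\begin{equation}\label{eqn:extended}
Q(u+te_o)=Q(u)+2(1+x)\,t\,u_p+\kappa t^2,
\end{equation}
where
\[
\kappa=2+x+y+z+(1+y)(1+z)/x .
\]
For fixed $y$, every large value of $\kappa$ is attained by some $z$, and $z\to\infty$ as $\kappa\to\infty$. By \eqref{eqn:lambda},
\[
\beta\lambda_o=f(h_{0,j-1})+f(x)-g(z)-g(y)\longrightarrow f(x)-g(y)\qquad\text{as }\kappa\to\infty .
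\]
Fix two different values of $y$, and use the same large $\kappa$ for both. Since $g$ is injective, we obtain two arrays with different values of $\beta\lambda_o$. They have the same $\beta\lambda$ on $\Omega$, and the same form \eqref{eqn:extended} on $\R^{\Omega\cup\{o\}}$.

For large $\kappa$, both $p$ and $p'$ are still pivots. Let $\hat v^p$ and $\hat v^{p'}$ be the corresponding vectors, which are the same for the two arrays. By \eqref{eqn:extended}, the restriction of $\hat v^p$ to $\Omega$ is orthogonal to $\R^{\Omega\setminus p}$, so it is a positive multiple of $v^p$. Thus $\hat v^p_{p'}<0$, and \eqref{eqn:signs} gives $\hat v^p_p>0>\hat v^{p'}_p$. Each of the two vectors is $Q$-orthogonal to $e_o$, and so each satisfies $\kappa\hat v_o=-(1+x)\hat v_p$. It follows that $\hat v^p_o\ne\hat v^{p'}_o$.

Consequently, the number $\beta\lambda\cdot(\hat v^p-\hat v^{p'})$ is different for the two arrays. It is nonzero for at least one of them, and Lemma~\ref{lem:saddle} applies to that one.
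\end{proof}

\section{Corollaries to Theorem~\ref{thm:typeA}}\label{section:corollaries}

If $w$ lies in a standard parabolic subgroup, then so does its principal order ideal. This carries the theorem to all of the classical families.

\begin{cor}
There is an $n_0$ such that every Coxeter system with a standard parabolic subgroup of type $A_{n_0}$ contains an element whose rank sequence is not log-concave. This applies to the finite and affine Weyl groups of types $A$, $B$, $C$, and $D$ in all sufficiently large ranks.
\end{cor}

For a permutation indexing a smooth Schubert variety, all zeros of $P_w$ lie on the unit circle. Our examples behave very differently. The argument is that of Yang and Lee \cite{yl}.

\begin{cor}
There exist $\beta>0$, permutations $w_n\in\Sn_n$, and complex numbers $\xi_n\to\beta$ such that $P_{w_n}(e^{\xi_n/n})=0$ for all large $n$.
\end{cor}

\begin{proof}
Let $(T,\beta)$ be split, and take $w_n$ as in the proof of Proposition~\ref{prop:reduction}. By \eqref{eqn:asymptotic}, \eqref{eqn:sum}, and Lemma~\ref{lem:continuity},
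\[
\phi_n(\xi):=\frac1n\log\frac{P_{w_n}(e^{\xi/n})}{n^n}\longrightarrow\phi(\xi):=\max_{M\le T}F_\xi(M)
\]
for real $\xi>0$. The function $\phi$ is not differentiable at $\beta$, because two functions $\xi\mapsto F_\xi(M)$ with different slopes touch it from below there.

Suppose that $P_{w_n}(e^{\xi/n})$ has no zero in some small disc centered at $\beta$, for infinitely many $n$. For those $n$, the function $\phi_n$ extends holomorphically to the disc. Positivity of the coefficients gives $\operatorname{Re}\phi_n(\xi)\le\phi_n(\operatorname{Re}\xi)$, which is bounded above, and $\phi_n(\beta)$ converges. So these functions form a normal family. A subsequential limit is then a holomorphic extension of $\phi$, which is impossible.
\end{proof}

\section{Products of two boolean elements}\label{section:products}

In this section we prove Theorem~\ref{thm:peaks}. Suppose that the unlabeled Coxeter graph of $(W,S)$ is bipartite with parts $A$ and $B$, and that every vertex of $A$ has a neighbor. For a subset $X$ of either part, let $\overline X$ be the product of its elements, which commute with one another. For $X\subseteq B$, let $\mathcal N(X)\subseteq A$ be the set of neighbors of $X$. The element
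\[
w=\overline A\cdot\overline B\,\overline A
\]
is the product of the boolean elements $\overline A$ and $\overline B\,\overline A$.

\begin{lem}\label{lem:bipartite}
Regardless of the edge labels,
\[
P_w(q)=\sum_{X\subseteq B}q^{|X|}(1+q)^{|A|+|\mathcal N(X)|}.
\]
\end{lem}

\begin{proof}
Let $X\subseteq B$ and $Y\subseteq\mathcal N(X)$. The element $x=\overline X\,\overline Y$ is a product of distinct generators. So it has length $|X|+|Y|$, and it determines $X$ and $Y$.

We claim that no $a\in A$ is a left descent of $x$. Equivalently, the root $x^{-1}\alpha_a=\overline Y\,\overline X\alpha_a$ is positive, where $\alpha_a$ is the simple root of $a$. If $a\notin\mathcal N(X)$, then this root is $\alpha_a$. Otherwise, $\overline X\alpha_a$ has a positive coefficient at $\alpha_b$ for some $b\in X$, and $\overline Y$ does not change that coefficient. This proves the claim.

By parabolic factorization \cite[Section 2.4]{bb}, the elements $\overline Z\,\overline X\,\overline Y$ with $Z\subseteq A$, $X\subseteq B$, and $Y\subseteq\mathcal N(X)$ are therefore distinct, and they have lengths $|Z|+|X|+|Y|$. In particular, the word defining $w$ is reduced, and all of these elements lie below $w$. Conversely, any subword of that word can be brought to this form by commuting to the left those letters of the last factor that are not in $\mathcal N(X)$. Summing over $Z$ and $Y$ gives the formula.
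\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peaks}]
Let $N$ be large. All implied constants may depend on $k$. Let $B$ be a disjoint union of sets $B_0,\ldots,B_{k-1}$, where
\[
|B_t|=\big\lfloor N/\log(1+2^{-t})\big\rfloor,\qquad\text{so that}\qquad \tfrac12e^N\le(1+2^{-t})^{|B_t|}\le e^N .
\]
Let $\Gamma$ be an auxiliary graph on $B$, to be chosen below, with no edge inside any $B_t$. The set $A$ contains one vertex for each edge of $\Gamma$, adjacent to the two ends of that edge. It also contains $t$ leaves attached to each vertex of $B_t$. This defines the bipartite graph $G$.

For $I\subseteq B$, let $e(I)$ be the number of edges of $\Gamma$ inside $I$, and put
\[
\nu(I)=e(I)+\sum_t t\,|I\cap B_t| .
\]
This is the number of vertices of $A$ with no neighbor in $B\setminus I$. By Lemma~\ref{lem:bipartite},
\[
P_w(q)=\sum_{I\subseteq B}q^{|B|-|I|}(1+q)^{2|A|-\nu(I)} .
\]
So the length of a uniformly random element below $w$ can be sampled in two steps. First choose $I$ with probability $2^{-\nu(I)}/\Lambda$, where $\Lambda=\sum_I2^{-\nu(I)}$. Then add $|B|-|I|$ to the number of heads in $2|A|-\nu(I)$ fair coin tosses.

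We claim that $\Gamma$ can be chosen with $O(N^{3/2})$ edges and with $\Lambda=O(e^N)$. Join each pair of vertices in different parts independently with probability $\pi=N^{-1/2}$. Each such pair inside $I$ multiplies the expectation of $2^{-\nu(I)}$ by $1-\pi/2\le e^{-\pi/2}$. There are only $e^{o(N)}$ sets $I$ that meet every part in fewer than $N^{2/3}$ vertices. For any other $I$, there is a $t$ with $m=|I\cap B_t|\ge N^{2/3}$. Fix $t$ and $I\cap B_t$, and sum the expectation of $2^{-\nu(I)}$ over all choices of $I\setminus B_t$. For large $N$ the result is at most
\[
2^{-tm}\,(1+e^{-\pi m/2})^{|B|}\le2\cdot2^{-tm}.
\]
Summing over $I\cap B_t$ and $t$ shows that the expectation of $\Lambda$ is at most $2ke^N+e^{o(N)}$. The expected number of edges is $O(N^{3/2})$. The claim follows from Markov's inequality.

Fix such a $\Gamma$, so that $|A|=O(N^{3/2})$. For each $t$, the event $I\subseteq B_t$ has probability $(1+2^{-t})^{|B_t|}/\Lambda$, which is bounded away from $0$. Conditioned on this event, $I$ contains the vertices of $B_t$ independently, each with probability $1/(2^t+1)$, and $\nu(I)=t|I|$. The conditional length therefore has variance $O(N^{3/2})$ and mean
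\[
|A|+|B|-\rho_tN+O(1),\qquad\text{where}\quad\rho_t=\frac{1+t/2}{(2^t+1)\log(1+2^{-t})}.
\]
The denominator of $\rho_t$ decreases with $t$, so $\rho_0<\rho_1<\cdots<\rho_{k-1}$.

By Chebyshev's inequality, within $O(N^{3/4})$ of each of these $k$ means there is a rank whose probability is at least a constant multiple of $N^{-3/4}$. Call these ranks $i_1<\cdots<i_k$. Consecutive ones differ by at least a constant multiple of $N$. Since the probabilities of all ranks sum to $1$, there is a rank $j_s$ between $i_s$ and $i_{s+1}$ whose probability is $O(1/N)$. Thus $b_{j_s}(w)/b_{i_t}(w)=O(N^{-1/4})$ for all $s$ and $t$, and this is less than $\e$ for large $N$.
\end{proof}

\section{Further questions}\label{section:questions}

Our two theorems leave one natural case undecided.

\begin{question}
Is the rank sequence of every element of a finite Weyl group unimodal? The method of Section~\ref{section:proof} cannot give a counterexample. Unimodality concerns $q=1$, that is, $\beta=0$, and there the free energy is strictly concave on the tables with given row and column sums. The graphs of Section~\ref{section:products} have vertices of large degree, so their Coxeter groups are infinite.
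\end{question}

\begin{question}
What is the least $n$ for which $\Sn_n$ contains a counterexample to Conjecture~\ref{conj:brenti}? Our examples need both a large table and large entries in that table. Does the conjecture hold in types $E_6$, $E_7$, and $E_8$?
\end{question}

By the theorem of Bj\"orner and Ekedahl, a descent in a rank sequence can occur only in its upper half. Theorem~\ref{thm:peaks} shows that the upper half can rise and fall any number of times.

\begin{question}
Can the relative heights of the peaks be prescribed, as in the theorem of \cite{amse} on independent sets? Can the rank numbers of the whole boolean ideal of \cite{rt}, which count the cells of the boolean complex, have more than one peak?
\end{question}

\end{document}
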